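\documentclass[a4paper, 11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath, amsfonts, amssymb, amsthm, mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\ph}{\widehat\varphi}
\newcommand{\sfb}{\overline \sigma_\varphi}
\newcommand{\smax}{\overline \sigma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

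\title{Bull's conjecture and a uniform Smirnov-Bickel-Rosenblatt theorem for
Daubechies wavelets
\footnotetext{\emph{Mathematics subject classification 2020.} 62G20 (Primary);
42C40, 60G70, 62G07, 62G15 (Secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To build a confidence band from a wavelet estimator, we need the distribution
of the supremum norm of its variance term. Bull found a Gumbel limit for this
norm, provided the variance function of the wavelet has a unique,
non-degenerate maximum. He checked this by computer for Daubechies wavelets
and symlets with \(6 \le N \le 20\) vanishing moments, and conjectured it for
larger \(N,\) and for other bases. We prove the conjecture for Daubechies
wavelets and symlets, and indeed for all \(2^{\lfloor N/2 \rfloor}\) wavelets
of minimal support, for every \(N \ge 21.\) For general bases we disprove it,
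with counterexamples of any finite smoothness. We then give critical values
with polynomially small relative error, valid for every compactly-supported
\(C^2\) wavelet. Over the Daubechies family the error bound does not depend on
\(N,\) and we obtain a Gumbel limit in which \(N\) may grow arbitrarily with
the sample size.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose we have a nonparametric estimate \(\hat f\) of a function \(f,\) and
wish to surround it with a confidence band on \([0,1].\) The bias \(\E \hat f
- f\) can be controlled by the choice of smoothing parameter. The width of the
band is then set by the quantiles of the variance term,
\[\norm{\hat f - \E \hat f}_\infty \coloneqq \sup_{x \in [0,1]} \abs{\hat f(x)
- \E \hat f(x)}.\]
After rescaling, this term has a Gumbel limit for histograms
\citep{smirnov}, and for kernel estimates \citep{bickel}.

For a wavelet estimate with scaling function \(\varphi,\) the relevant
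Gaussian process is not stationary. Its variance is the periodic function
\[\sigma_\varphi^2(t) \coloneqq \sum_{k \in \Z} \varphi(t-k)^2,\]
and its extremes depend on how this function attains its maximum.
\citet{ginenickl} and \citet{ggm} obtained Gumbel limits for Battle-Lemari\'e
wavelets, where \(\sigma_\varphi^2\) is piecewise polynomial; the former paper
posed the case of Daubechies wavelets as an open problem. \citet{bull} reduced
that problem to showing that the maximum of \(\sigma_\varphi^2\) is unique and
non-degenerate. Using interval arithmetic, he confirmed this for Daubechies
wavelets and symlets with \(6 \le N \le 20\) vanishing moments. He conjectured
the same for all larger \(N,\) and for other bases. As \(N\) limits the
smoothness to which a procedure can adapt, no finite list of cases covers all
smoothness levels.

Later work has addressed a second difficulty, that Gumbel limits are typically
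approached only at a logarithmic rate \citep{hall}. \citet{cck} obtain
polynomially accurate bands by the multiplier bootstrap, which applies to
wavelets but does not identify the distribution. Analytic approximations of
polynomial accuracy, based on Rice's formula, are known for stationary
processes \citep{piterbarg, kratz}. \citet{kpp} give such approximations for
projection estimates on disjoint subintervals, where the process splits into
independent pieces, assuming the variance has finitely many maxima.

In this paper, we settle both parts of Bull's conjecture. For every \(N \ge
21,\) and every spectral factor of the Daubechies polynomial, we show that
\(\sigma_\varphi^2\) has exactly two critical points per period, both
non-degenerate. Our range begins where Bull's computation ends, so his
assumption holds for all Daubechies wavelets and symlets with \(N \ge 6.\) We
also construct compactly-supported wavelets, of any finite smoothness, for
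which it fails.

We then prove a quantitative form of the Smirnov-Bickel-Rosenblatt theorem.
For every compactly-supported \(C^2\) wavelet, we give critical values whose
relative error is polynomially small, uniformly as the significance level
tends to zero. For the Daubechies family the bound is also uniform in \(N.\)
Combining this with our description of \(\sigma_\varphi^2,\) we obtain a
Gumbel limit with explicit centring, under no restriction on the growth of
\(N.\) We do not treat the Daubechies wavelets with \(N \le 5,\) which are not
\(C^2.\)

The difficulty in the conjecture is that \(\sigma_\varphi^2\) tends to a
constant as \(N \to \infty,\) and its shape is decided by an oscillatory
integral involving the phase of the filter. There are exponentially many
possible phases, and that of the symlets is chosen by a numerical search. We
bound the integral below for all phases at once, using explicit bounds on the
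zeros of the filter. The asymptotic location of these zeros is known from
\citet{shen}, \citet{kateb} and \citet{temme}.

Section~\ref{sec:results} contains our results, and
Section~\ref{sec:analytic} the approximations to \(\sigma_\varphi^2\) on which
they rest. Proofs are collected in Appendix~\ref{app:proofs}.

\section{Results}
\label{sec:results}

Throughout, \(\varphi\) is a real, compactly-supported scaling function of an
orthonormal multiresolution analysis, with \(\int \varphi = 1.\) Its Fourier
transform \(\ph(\xi) \coloneqq \int \varphi(t) e^{-i\xi t}\,dt\) satisfies
\begin{equation}
\label{eq:refine}
\ph(\xi) = \prod_{j \ge 1} m(2^{-j}\xi),
\end{equation}
for a trigonometric polynomial \(m,\) the filter. Integer translates of
\(\varphi\) give the same estimators, and we do not distinguish them.

Let \(\D_N\) be the set of \(\varphi\) whose wavelet has \(N\) vanishing
moments, and whose filter has the least possible length, \(2N.\) These filters
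are the spectral factors of
\begin{equation}
\label{eq:daub}
\abs{m(\xi)}^2 = p(\cos \xi), \qquad p(x) \coloneqq \kappa \int_{-1}^x
(1-y^2)^{N-1}\,dy,
\end{equation}
where \(\kappa\) is chosen so that \(p(1) = 1\) \citep[\S6.1 and
\S8.1]{daubechies}. The set \(\D_N\) has \(2^{\lfloor N/2 \rfloor}\) elements.
It contains the scaling function of the usual, extremal-phase Daubechies
wavelet, for which the non-real zeros of \(m\) all lie on one side of the real
axis. It also contains that of the symlet, whichever measure of asymmetry is
used to select it. We write \(\D\) for the set of \(C^2\) functions in
\(\bigcup_N \D_N.\)

For \(\varphi \in C^2,\) the condition of \citet{bull} is as follows.

\begin{assumption}
\label{ass:max}
Exactly one point \(t_0 \in [0,1)\) maximises \(\sigma_\varphi^2,\) and the
second derivative of \(\sigma_\varphi^2\) there is negative.
\end{assumption}

When it holds, the limit law depends on \(\varphi\) through the two constants
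\[\sfb \coloneqq \sigma_\varphi(t_0), \qquad \upsilon_\varphi \coloneqq
-\frac{\sum_k \varphi'(t_0-k)^2}{\sfb \sigma_\varphi''(t_0)}.\]
Set \(\theta \coloneqq (3/4)^{3/4} < 0.81.\) Our main result shows that
\(\sigma_\varphi^2 - 1\) is a sinusoid of polynomial size in \(N,\) up to an
exponentially small error.

\begin{theorem}
\label{thm:main}
Let \(N \ge 21,\) and \(\varphi \in \D_N.\) Then \(\varphi \in C^3,\) and
\begin{equation}
\label{eq:expansion}
\sigma_\varphi^2(t) = 1 + 2\Re\left(A_\varphi e^{2\pi i t}\right) + 2\Re
\sum_{l \ge 1} r_l e^{2\pi i l t},
\end{equation}
for complex numbers \(A_\varphi,\) \(r_l\) satisfying
\[\sum_{l \ge 1} l^2 \abs{r_l} \le \frac{6\theta^N}{\sqrt N} <
\frac{0.15}{\sqrt{N \log N}} \le \abs{A_\varphi} \le \frac1{\sqrt{2\pi N}}.\]
The function \(\sigma_\varphi^2\) has exactly two critical points in
\([0,1),\) both non-degenerate, so Assumption~\ref{ass:max} holds. As \(N \to
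\infty,\) uniformly over \(\D_N,\) we have \(\sfb^2 - 1 \sim
2\abs{A_\varphi}\) and \(\upsilon_\varphi \sim 1/(12\abs{A_\varphi}).\) In the
extremal-phase case,
\[\sfb^2 - 1 \sim \sqrt{\frac{2}{N \log N}}, \qquad \upsilon_\varphi \sim
\frac{\sqrt{2 N \log N}}{12}.\]
\end{theorem}

The proof does not use a computer. Adding the cases \(6 \le N \le 20,\)
verified for Daubechies wavelets and symlets in \citet[\S3]{bull}, we obtain
the first part of the conjecture.

\begin{corollary}
Assumption~\ref{ass:max} holds for the Daubechies wavelet and the symlet with
\(N\) vanishing moments, for every \(N \ge 6.\)
\end{corollary}

The second part, concerning other bases, is false, and cannot be repaired by
asking for more smoothness or more vanishing moments.

\begin{theorem}
\label{thm:counter}
For all large \(N,\) there is a compactly-supported orthonormal scaling
function \(\varphi \in C^{\lfloor N/6 \rfloor},\) whose wavelet has at least
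\(N\) vanishing moments, and for which \(\sigma_\varphi^2\) attains its
maximum at two or more points of \([0,1).\)
\end{theorem}

We now turn to estimation. In the white noise model \(dY_t = f(t)\,dt +
n^{-1/2}\,dB_t,\) \(t \in \R,\) the projection estimate at level \(j \ge 0\)
is
\[\hat f_j \coloneqq \sum_{k} \hat \alpha_k \varphi_{j,k}, \qquad
\varphi_{j,k}(x) \coloneqq 2^{j/2}\varphi(2^jx-k), \qquad \hat \alpha_k
\coloneqq \int \varphi_{j,k}\,dY.\]
We consider bands of constant width, with weight \(w = 1,\) and standardised
bands, with weight \(w = \sigma_\varphi.\) In either case, the variance term
is measured by
\[M_j \coloneqq \sqrt{n2^{-j}} \sup_{x \in [0,1]} \frac{\abs{\hat f_j(x) - \E
\hat f_j(x)}}{w(2^jx)}.\]
Let \(Z\) be standard normal, with distribution function \(\Phi,\) and set
\begin{gather}
\notag
\sigma \coloneqq \frac{\sigma_\varphi}{w}, \qquad \nu \coloneqq
\frac{\nu_\varphi}{w}, \qquad \nu_\varphi^2(t) \coloneqq \sum_k
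\varphi'(t-k)^2 - \sigma_\varphi'(t)^2,\\
\label{eq:lambda}
\lambda(u) \coloneqq \int_0^1 \frac1{\sigma(t)} \Phi'\left(\frac
u{\sigma(t)}\right) \E \abs*{\frac{u \sigma'(t)}{\sigma(t)} + \nu(t) Z}\,dt.
\end{gather}
The next result does not require Assumption~\ref{ass:max}.

\begin{theorem}
\label{thm:rice}
Let \(\varphi \in C^2,\) \(w \in \{1, \sigma_\varphi\},\) and \(\gamma_0 \in
(0,1).\) There are constants \(C, c > 0\) such that, whenever \(j \ge 0,\)
\(\gamma \in (0, \gamma_0]\) and \(u > 0\) satisfy
\begin{equation}
\label{eq:critical}
2^j \lambda(u) = -\log(1-\gamma),
\end{equation}
we have
\[\abs*{\gamma^{-1} \P(M_j > u) - 1} \le C2^{-cj}.\]
A solution \(u\) exists for all \(j \ge C.\) For \(\varphi \in \D,\) we may
take \(c\) to be absolute, and \(C\) to depend only on \(\gamma_0.\)
\end{theorem}

For standardised bands, \eqref{eq:critical} has the closed-form solution
\[u^2 = 2\log \frac{2^j \ell_\varphi}{\pi} - 2\log(-\log(1-\gamma)), \qquad
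\ell_\varphi \coloneqq \int_0^1
\frac{\nu_\varphi(t)}{\sigma_\varphi(t)}\,dt.\]
For bands of constant width, Theorem~\ref{thm:main} allows us to solve it
asymptotically, uniformly in \(N.\) With \(I_0\) the modified Bessel function,
define
\begin{align*}
Q(x) &\coloneqq \int_0^1 e^{-x(1-\cos 2\pi y)}\,dy = e^{-x}I_0(x),\\
a(j) &\coloneqq \sqrt{2 j \log 2},\\
b_\varphi(j) &\coloneqq a(j) + \frac1{a(j)} \log \left(
\sqrt{\frac{1+\upsilon_\varphi}{3\upsilon_\varphi}}\,
Q\left(\frac{a(j)^2}{12\upsilon_\varphi}\right)\right).
\end{align*}

\begin{theorem}
\label{thm:gumbel}
Let \(w = 1,\) and let \(\D^*\) be the set of \(\varphi \in \D\) satisfying
Assumption~\ref{ass:max}, which includes all Daubechies wavelets and symlets
with \(N \ge 6.\) For each \(x \in \R,\) as \(j \to \infty,\)
\[\sup_{\varphi \in \D^*} \abs*{\P\left(a(j)\left(\frac{M_j}{\sfb} -
b_\varphi(j)\right) \le x\right) - e^{-e^{-x}}} \to 0.\]
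\end{theorem}

There are thus two regimes. When \(j/\upsilon_\varphi \to \infty,\) we have
\[b_\varphi(j) = a(j) - \frac{\log(\pi j \log 2) - \log(1+\upsilon_\varphi) +
o(1)}{2a(j)},\]
which is the form of centring given by Bull for a fixed wavelet.\footnote{In
the 2011 preprint of \citet{bull}, \(\log(1+\upsilon_\varphi)\) carries an
additional factor \(\frac12,\) which our computation \eqref{eq:laplace} does
not give. We also note that, as \(M_j\) has Gaussian tails, uniformity over
all \(\gamma \in (0,\gamma_0]\) needs a threshold such as \eqref{eq:critical},
rather than one affine in \(\log(-\log(1-\gamma)).\) Neither point affects the
numerical verification, which is the only result of that paper we rely on.}
When \(j/\upsilon_\varphi \to 0,\) we have instead \(b_\varphi(j) = a(j) -
(\log 3 + o(1))/(2a(j)),\) as for the stationary process given by the Shannon
wavelet. For extremal-phase wavelets, the transition occurs when \(N \log N\)
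is of order \(j^2.\)

For a fixed wavelet, the polynomial rate carries over to bases on the
interval, and to density estimation.

\begin{corollary}
\label{cor:models}
Fix \(\varphi \in C^2\) and \(\gamma \in (0,1),\) and let \(u\) solve
\eqref{eq:critical}. Then \(\P(M_j > u) = \gamma + O(2^{-cj})\) as \(j \to
\infty,\) for some \(c > 0,\) in each of the following settings:
\begin{enumerate}
\item \(\varphi \in \D,\) and the \(\varphi_{j,k}\) are replaced by the
boundary-corrected scaling functions of \citet{cdv}; or
\item \(\hat \alpha_k \coloneqq n^{-1}\sum_{i=1}^n \varphi_{j,k}(X_i),\) where
the \(X_i\) are i.i.d., with a density \(f\) which is positive and H\"older
continuous on a neighbourhood of \([0,1];\) the denominator in \(M_j\) is
\(w(2^jx)\sqrt{f(x)};\) and \(n^\varepsilon \le 2^j \le n^{1-\varepsilon}\)
for some \(\varepsilon > 0.\)
\end{enumerate}
\end{corollary}

\section{Analytic approximations}
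\label{sec:analytic}

To treat infinitely many wavelets, we replace numerical evaluation of
\(\sigma_\varphi^2\) with bounds on its Fourier series. The main contribution
comes from frequencies near the cut-off \(\pi,\) so we set
\[G(v) \coloneqq \ph(\pi+2v)\ph(\pi-2v), \qquad A_\varphi \coloneqq \frac2\pi
\int_0^{\pi/2} G(v)\,dv.\]

The other contributions can be bounded using only the modulus of the filter.
Call a trigonometric polynomial \(m,\) with real coefficients, {\em
\(N\)-admissible} if \(m(0) = 1,\) \(\abs{m(\xi)}^2 + \abs{m(\xi+\pi)}^2 =
1,\) and
\[\abs{m(\xi)} \le \tfrac34 \abs{\sin \xi}^N, \qquad \pi/2 \le \abs{\xi} \le
\pi.\]
Such a filter has no zeros in \([-\pi/2, \pi/2],\) so \eqref{eq:refine}
defines a compactly-supported orthonormal scaling function
\citep[\S6.3]{daubechies}. Its wavelet has at least \(N\) vanishing moments.

\begin{lemma}
\label{lem:tail}
Let \(N \ge 21,\) and \(m\) be \(N\)-admissible. Then \(\varphi \in C^{\lfloor
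N/6 \rfloor},\) and \eqref{eq:expansion} holds with \(\sum_l l^2 \abs{r_l} \le
6\theta^N/\sqrt N.\) Furthermore, \(1 - \theta^{2N} \le 2\abs{G(0)} \le 1,\)
and for an absolute constant \(C,\)
\begin{equation}
\label{eq:alias}
\sum_{k \ne 0} \abs{k}^3 \abs{\ph(\xi + 2\pi k)} \le C \abs{\sin
(\xi/2)}^{N/2}, \qquad \abs{\xi} \le \pi.
\end{equation}
\end{lemma}

We must then rule out cancellation in \(A_\varphi.\) Admissibility is not
enough for this: the filters in Theorem~\ref{thm:counter} are admissible. Nor
is the phase of \(G\) nearly constant. In the extremal-phase case, it is of
order \(v^2 N \log N\) near zero, while \(\abs{G}\) decays only on the scale
\(N^{-1/2}.\) We show instead that \(G\) is close to a complex Gaussian
\(G(0)e^{-\mu v^2},\) whose integral cannot vanish. The value of \(\mu\)
depends on the choice of spectral factor, but the following bounds do not.

\begin{lemma}
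\label{lem:product}
Let \(N \ge 21,\) and \(\varphi \in \D_N.\) Then \(m\) is \(N\)-admissible,
even with \(2^{-1/2}\) in place of \(\frac34.\) There are a countable family
of complex numbers \(\omega,\) and weights \(\beta_\omega > 0,\) such that for
\(0 \le v \le \pi/2,\)
\begin{gather}
\label{eq:product}
G(v) = G(0) \prod_\omega \left(1 - \frac{v^2}{\omega^2}\right), \qquad
\abs{G(v)} \le \abs{G(0)} \cos^N v,\\
\label{eq:beta}
\abs{\omega^2 - v^2} \ge \beta_\omega^{-1} \cos v,\\
\label{eq:sums}
\sum_\omega \beta_\omega \le 1.03\, N \log N, \qquad \sum_\omega
\beta_\omega^2 \le 0.21\, N^2.
\end{gather}
The number \(\mu \coloneqq \sum_\omega \omega^{-2}\) satisfies \(N/2 \le \Re
\mu \le \abs{\mu} \le 1.03\, N \log N.\) In the extremal-phase case,
\(\abs{\mu} \sim N \log N/(2\pi)\) as \(N \to \infty.\)
\end{lemma}

The first sum in \eqref{eq:sums} controls the quadratic part of \(\log G,\)
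and the second controls the remainder. The absence of a logarithm in the
second sum gives the bound we need.

\begin{lemma}
\label{lem:first}
Let \(N \ge 21,\) and \(\varphi \in \D_N.\) Then
\[\abs*{\frac{\sqrt{\pi\mu}\, A_\varphi}{G(0)} - 1} \le 0.452
\sqrt{\frac{N}{2\abs{\mu}}} \le 0.452.\]
\end{lemma}

For comparison, at \(N = 21\) Theorem~\ref{thm:main} places
\(2\abs{A_\varphi}\) between \(0.037\) and \(0.175.\) At \(N = 20,\) the
values of \(\sfb^2 - 1\) computed by Bull are \(0.141\) for the Daubechies
wavelet, and \(0.162\) for the symlet.

\appendix

\section{Proofs}
\label{app:proofs}

We write \(C, c\) for positive constants which may change from line to line.
We begin with the error term in \eqref{eq:expansion}, which we bound using a
transfer operator, a standard tool in the regularity theory of wavelets
\citep[see][]{cohen}.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Set \(g(\xi) \coloneqq \abs{\sin(\xi/2)}^{N/2},\) and for even,
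\(2\pi\)-periodic \(h,\) define the even, \(2\pi\)-periodic function
\[\mathcal L h(\xi) \coloneqq \abs{m(\xi/2)}\,h(\xi/2) + \abs{m(\xi/2+\pi)}\,
h(\xi/2+\pi).\]
Let \(\xi \in (0,\pi],\) \(x \coloneqq \cos(\xi/4) \ge 2^{-1/2},\) and \(y
\coloneqq \sin(\xi/4) \le x.\) Then \(g(\xi) = (2xy)^{N/2},\) \(\abs{m(\xi/2)}
\le 1,\) and \(\abs{m(\xi/2+\pi)} \le \frac34 (2xy)^N.\) Since \(4x^4y^2 \le
16/27,\) and \(4x^6y^2 \le 27/64 = \theta^4,\)
\begin{align*}
\mathcal L g/g &\le (2x)^{-N/2} + \tfrac34 (2x^2y)^{N/2} \le 2^{-N/4} +
\tfrac34 (16/27)^{N/4} \eqqcolon \rho,\\
\mathcal L (g^2)/g &\le (y/2x)^{N/2} + \tfrac34 (2x^3y)^{N/2} \le
\left((16/27)^{N/4} + \tfrac34\right)\theta^N.
\end{align*}
For \(N \ge 21\) we have \(2^{-N/4} \le 0.0263,\) \((16/27)^{N/4} \le
0.0642,\) and \(\theta^N \le 0.0108.\) Thus \(\rho \le 0.075,\) and \(\mathcal
L(g^2) \le 0.82\,\theta^N g.\) As \(2^{N/6}\rho\) is decreasing in \(N,\) it
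is at most \(0.85.\)

For \(\xi \in [0,\pi],\) set \(e_k \coloneqq \abs{\ph(\xi+2\pi k)}.\) The
integers other than \(0\) and \(-1\) are partitioned by the blocks
\[B_i \coloneqq \Z \cap \left([-2^i, -2^{i-1}) \cup [2^{i-1}, 2^i)\right),
\qquad i \ge 1,\]
and \(B_i\) is a complete set of residues modulo \(2^i.\) For \(k \in B_i\)
and \(\eta \coloneqq \xi + 2\pi k,\) we have \(2^{-i-1}\abs{\eta} \in [\pi/2,
\pi],\) so \(\abs{m(2^{-i-1}\eta)} \le \frac34 g^2(2^{-i}\eta).\) Keeping the
first \(i+1\) factors in \eqref{eq:refine}, we find
\[\sum_{k \in B_i} e_k \le \tfrac34 \mathcal L^i (g^2)(\xi) \le \tfrac34 \cdot
0.82\,\theta^N \rho^{i-1} g(\xi).\]
Likewise \(e_{-1} \le \frac34 g^2(\xi).\) These bounds give \eqref{eq:alias},
and show that \(\abs{\xi}^{N/6}\ph(\xi)\) is integrable, so \(\varphi \in
C^{\lfloor N/6 \rfloor}.\) They also give
\[S \coloneqq \sum_{i \ge 1} 4^i \sum_{k \in B_i} e_k \le \frac{3 \cdot
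0.82}{1-4\rho}\,\theta^N g(\xi) \le 3.52\,\theta^N g(\xi) \le 0.039.\]
By orthonormality, \(\sum_k e_k^2 = 1.\) At \(\xi = \pi\) we have \(e_0^2 =
e_{-1}^2 = \abs{G(0)},\) so \(0 \le 1 - 2\abs{G(0)} \le (S/4)^2 \le
\theta^{2N}.\)

The function \(\sigma_\varphi^2\) has mean one, and \(l\)-th Fourier
coefficient
\[\frac1{2\pi}\int_\R \ph(\eta)\ph(2\pi l - \eta)\,d\eta = \frac1\pi
\int_0^\pi \sum_k \ph(\xi+2\pi k)\overline{\ph(\xi+2\pi(k-l))}\,d\xi,\]
by the symmetry \(\eta \mapsto 2\pi l - \eta.\) The term \(l = 1,\) \(k = 0\)
equals \(A_\varphi;\) let \(r_l\) collect all other terms. Then
\[\sum_{l \ge 1} l^2\abs{r_l} \le \frac1\pi \int_0^\pi \sum_{\{k,k'\} \ne
\{0,-1\}} (k-k')^2 e_k e_{k'}\,d\xi,\]
summing over unordered pairs. For \(k \in B_i,\) we have \(\abs{k-k'} \le
2^i\) if \(k' \in \{0,-1\},\) and \(\abs{k-k'} \le 2^{i+i'}\) if \(k' \in
B_{i'}.\) As \(e_0 + e_{-1} \le \sqrt2,\) the integrand is at most \(\sqrt2 S
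+ S^2/2 \le 5.07\,\theta^N g(\xi).\) Finally, \(\cos v \le e^{-v^2/2}\) on
\([0,\pi/2],\) so \(\pi^{-1}\int_0^\pi g \le 2/\sqrt{\pi N},\) and \(5.07
\cdot 2/\sqrt\pi < 6.\)
\end{proof}

We next locate the \(N-1\) zeros of \(p\) other than \(-1,\) which we call its
{\em roots}. The bounds in part (i) below go back to \citet{shen}, and the use
of the incomplete beta integral to \citet{kateb} and \citet{temme}. We need
inequalities valid for each \(N,\) and so give a complete argument.

\begin{lemma}
\label{lem:roots}
For a root \(x,\) write \(q \coloneqq 1 - x^2.\)
\begin{enumerate}
\item The roots are simple, and at most one is real. Each satisfies \(\Re x >
0,\) and \(1 < \abs{q}^N \le 12N.\)
\item The values \(q\) with \(\Im q > 0\) can be labelled \(q_k,\) by distinct
integers \(1 \le k \le N/2,\) so that
\[2\pi(k - \tfrac14)/N < \arg q_k < 2\pi k/N.\]
At most one integer in this range is unused.
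\end{enumerate}
\end{lemma}

\begin{proof}
By \citet[\S6.1]{daubechies},
\[p(x) = \left(\frac{1+x}2\right)^N \sum_{k=0}^{N-1} 2^{-k}\binom{N-1+k}{k}
(1-x)^k.\]
The coefficients in the sum are positive and non-decreasing, so by the
Enestr\"om-Kakeya theorem, the roots satisfy \(\abs{1-x} \le 1.\) As \(p(0) =
\frac12,\) this gives \(\Re x > 0,\) and also \(\abs{q} \le 3.\) The roots are
simple, since \(p'\) vanishes only at \(\pm1.\) At most one is real, since
\(p\) is positive on \((0,1],\) and strictly monotone on \([1,\infty).\)

The map \(x \mapsto q\) is a bijection from \(\{\Re x > 0\}\) to \(\mathbb C
\setminus [1,\infty).\) Changing variables in \eqref{eq:daub},
\[1 - p(x) = \frac\kappa2 \int_0^q \frac{s^{N-1}\,ds}{\sqrt{1-s}} =
\frac\kappa2 q^N J(q), \qquad J(q) \coloneqq \int_0^1
\frac{t^{N-1}\,dt}{\sqrt{1-qt}}.\]
For \(\abs{q} \le 1,\) this has modulus at most \(\frac\kappa2 J(1) = 1 - p(0)
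= \frac12,\) so roots have \(\abs{q} > 1.\) For each \(q,\) the integrand of
\(J\) stays in one closed quadrant. At a root, we thus have \(\abs{J(q)} \ge
1/(2\sqrt2 N);\) as \(\kappa \ge \frac12,\) it follows that \(\abs{q}^N \le
12N.\)

When \(\Im q > 0,\) both \(J(q)\) and \((1-q)^{-1/2}\) lie in the open first
quadrant. On the strip \(0 < \Im z < \pi,\) the function
\[L(z) \coloneqq \log(\kappa/2) + Nz + \log J(e^z)\]
therefore has derivative \((1-e^z)^{-1/2}/J(e^z)\) of positive real part. As
the strip is convex, \(L\) is injective. At a root, \(L(\log q) = 2\pi i k\)
for an integer \(k,\) and distinct roots give distinct integers. Taking
imaginary parts, \(2\pi k - N \arg q \in (0,\pi/2),\) which gives the stated
bounds, and \(1 \le k \le N/2.\) There are at least \((N-2)/2\) such roots, so
at most one integer is unused.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We first bound the modulus. Set \(E \coloneqq 2p-1,\) an odd function which is
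concave on \([0,1].\) The function \(E(x)^2 - 1 + (1-x^2)^N\) vanishes at
\(0\) and \(1,\) and has derivative \((1-x^2)^{N-1}(4\kappa E(x) - 2Nx).\) As
\(E(x)/x\) is decreasing, this derivative changes sign at most once on
\((0,1),\) from positive to negative. The function is thus non-negative, and
\[4p(x)p(-x) = 1 - E(x)^2 \le (1-x^2)^N, \qquad 0 \le x \le 1.\]
Since \(p(x) \ge \frac12\) here, \(p(-x) \le \frac12 (1-x^2)^N,\) which proves
admissibility. Now, with \(a_j \coloneqq 2^{-j-1}\pi,\)
\begin{equation}
\label{eq:factors}
\frac{G(v)}{G(0)} = \prod_{j \ge 0} \frac{m(a_j + 2^{-j}v)\, m(a_j -
2^{-j}v)}{m(a_j)^2}.
\end{equation}
By the above, the factor \(j = 0\) has modulus at most \(\cos^N v.\) The
others have modulus at most one, because \(\abs{m}^2\) has derivative
\(-\kappa \sin^{2N-1} \xi,\) and so is concave on \([0,\pi/2].\) This proves
the inequality in \eqref{eq:product}.

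We next describe the zeros of \(m.\) For complex \(\xi,\) \(m(\xi)m(-\xi) =
p(\cos \xi).\) Modulo \(2\pi,\) the filter thus has a zero of order \(N\) at
\(\pi,\) and for each root \(x,\) a simple zero at exactly one of the two
solutions of \(\cos \zeta = x.\) As \(\Re x > 0,\) we may take \(\abs{\Re
\zeta} < \pi/2.\) Let \(\mathcal Z\) be the set of these \(N-1\) zeros, and
\(\mathcal Z_+\) the subset with \(\Re \zeta > 0.\) By Lemma~\ref{lem:roots},
\(\abs{\sin \zeta} > 1,\) or equivalently
\[\abs{\Im \zeta} > \arsinh (\cos \Re \zeta).\]
In particular, \(x\) is real only when \(\Re \zeta = 0.\) As \(m\) has real
coefficients, \(\mathcal Z\) is invariant under \(\zeta \mapsto -\overline
\zeta.\) Hence \(\mathcal Z_+\) has one element for each conjugate pair of
non-real roots, and both \(\mathcal Z_+\) and \(\mathcal Z \setminus \mathcal
Z_+\) have at most \(N/2\) elements.

The function \(\arsinh \circ \cos\) is concave on \([-\pi/2,\pi/2],\) so
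\(\mathcal Z\) avoids the rhombus with vertices \(\pm\pi/2,\) \(\pm i \arsinh
1.\) Thus, for \(\zeta \in \mathcal Z\) and \(0 \le y \le \pi/2,\)
\begin{equation}
\label{eq:rhombus}
\abs{\zeta - y} \ge d(\pi/2 - y), \qquad d \coloneqq \frac{\arsinh
1}{\sqrt{\arsinh^2 1 + \pi^2/4}}, \qquad (d\pi/2)^{-2} \le 1.7.
\end{equation}

Up to an exponential, which cancels in \eqref{eq:factors}, \(m(\xi)\) is a
constant times the product of \(\sin((\xi-\zeta)/2)\) over its zeros modulo
\(2\pi.\) Euler's product for the sine then gives the identity in
\eqref{eq:product}, with
\[\omega = 2^j(\zeta + 2\pi l) - \pi/2, \qquad j \ge 0, \quad l \in \Z,\]
where \(\zeta\) runs over \(\mathcal Z,\) and over \(N\) copies of \(\pi.\) We
choose \(\beta_\omega\) in three cases.

\begin{enumerate}
\item Suppose \(\zeta \in \mathcal Z_+,\) and \(j = l = 0.\) Let \(x \coloneqq
\cos \zeta,\) \(q \coloneqq 1 - x^2,\) and \(\eta \coloneqq \Im \omega.\) Then
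\[\abs{q - \cos^2 v} = \abs{\sin(\omega+v)\sin(\omega-v)} \le \abs{\omega^2 -
v^2}\frac{\sinh^2 \eta}{\eta^2}.\]
The expansion \(\sinh^{-2}\eta = \sum_{k \in \Z} (\eta + i\pi k)^{-2}\) gives
\(\eta^{-2} \le \sinh^{-2}\eta + \frac13.\) As \(\abs{\sinh \eta} \le
\abs{x},\) the last fraction is at most \(1 + \abs{x}^2/3.\) Also,
\[\abs{q - \cos^2 v}^2 - \abs{q-1}^2\cos^2 v = (\abs{q}^2 - \cos^2 v)\sin^2 v
\ge 0.\]
So \eqref{eq:beta} holds for any \(\beta_\omega \ge \abs{q-1}^{-1} +
\frac13.\) Now \(q\) is \(q_k\) or \(\overline{q_k}\) for some \(k,\) and with
\(\alpha \coloneqq \arg q_k \in (0,\pi),\)
\[\frac1{\abs{q-1}} \le \frac1{2\sin(\alpha/2)} \le \frac1\alpha + \frac12 -
\frac1\pi.\]
We may therefore take
\[\beta_\omega \coloneqq \frac{N}{2\pi(k-\frac14)} + 0.52.\]
Comparing the terms \(k \ge 2\) with integrals over \([k-\frac12,k+\frac12],\)
\[\sum_{1 \le k \le N/2} \frac1{k - \frac14} \le \frac43 + \log\frac{2N+1}5
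\le \log N + 0.45, \qquad \sum_{k \ge 1} \frac1{(k-\frac14)^2} \le 2.578.\]
Summing over this case, and using Minkowski's inequality,
\begin{align*}
\sum \beta_\omega &\le \frac{N \log N}{2\pi} + 0.34\,N,\\
\sum \beta_\omega^2 &\le \left(\frac{\sqrt{2.578}}{2\pi} +
\frac{0.52}{\sqrt{2N}}\right)^2N^2 \le 0.113\,N^2.
\end{align*}

\item Suppose \(\zeta \in \mathcal Z_+,\) \(j = 1,\) and \(l = 0.\) By
\eqref{eq:rhombus}, \(\abs{\omega \pm v} \ge d(\pi/2 \pm v).\) Since \(\cos v
\le 1 - 4v^2/\pi^2,\) we may take \(\beta_\omega \coloneqq 1.7.\) Over this
case, \(\sum \beta_\omega \le 0.85\,N,\) and \(\sum \beta_\omega^2 \le
1.445\,N.\)

\item All other \(\omega\) satisfy \(\abs{\omega} \ge \pi/2,\) as the list
below shows. Then \(\abs{\omega^2 - v^2} \ge \abs{\omega}^2(1 - 4v^2/\pi^2),\)
so we may take \(\beta_\omega \coloneqq \abs{\omega}^{-2}.\)
\begin{itemize}
\item For \(\zeta = \pi,\) we obtain the values \(\pi(k-\frac12),\) \(k \in \Z
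\setminus \{0\},\) each \(N\) times. They contribute \((1-4/\pi^2)N\) to
\(\sum \beta_\omega.\)
\item For \(\zeta \in \mathcal Z \setminus \mathcal Z_+,\) \(j \le 1,\) \(l =
0,\) we have \(\Re \omega \le -\pi/2.\) These contribute at most \(4N/\pi^2.\)
\item For \(\zeta \in \mathcal Z,\) \(j \ge 2,\) \(l = 0,\)
\eqref{eq:rhombus} gives \(\abs{\omega} \ge (2^j-1)d\pi/2 > \pi/2.\) These
contribute at most \(1.7N\sum_{j \ge 2}(2^j-1)^{-2} \le 0.24\,N.\)
\item For \(\zeta \in \mathcal Z,\) \(l \ne 0,\) we have \(\Re \omega = 2^j(y
+ 2\pi l),\) where \(y \coloneqq \Re \zeta - a_j \in [-\pi,\pi].\) By
convexity, \(\sum_{l \ne 0}(y+2\pi l)^{-2} \le \frac14 - \pi^{-2}.\) These
contribute at most \(\frac43(\frac14 - \pi^{-2})N \le 0.2\,N.\)
\end{itemize}
Over this case, \(\sum \beta_\omega \le 1.44\,N,\) and \(\sum \beta_\omega^2
\le 4\pi^{-2}\sum \beta_\omega \le 0.585\,N.\)
\end{enumerate}
In total, \(\sum \beta_\omega \le N \log N/(2\pi) + 2.63\,N,\) and \(\sum
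\beta_\omega^2 \le 0.113\,N^2 + 2.03\,N.\) For \(N \ge 21\) this gives
\eqref{eq:sums}, and so the upper bound on \(\abs{\mu}.\) Comparing terms in
\(v^2\) in \eqref{eq:product} gives \(\Re \mu \ge N/2.\)

Finally, consider the terms of case (i) with \(\log^2 N \le k \le N/\log N.\)
By Lemma~\ref{lem:roots}, \(N \log q_k = 2\pi i k + O(\log N),\) so \(1 - q_k
\sim -2\pi i k/N,\) uniformly. Since \(\sin^2 \omega = 1 - q,\) and \(-\pi/2 <
\Re \omega < 0,\) we have \(\omega \to 0,\) and \(\omega^2 \sim \pm 2\pi i
k/N.\) The sign is that of \(\Re \omega \Im \omega,\) which in the
extremal-phase case does not depend on \(k.\) These terms then contribute
\((\pm i + o(1))N \log N/(2\pi)\) to \(\mu,\) while the weights of all other
terms sum to \(O(N \log \log N).\)
\end{proof}

We can now evaluate \(A_\varphi.\) As \(\Im \mu\) may be much larger than
\(\Re \mu,\) we integrate by parts before taking absolute values.

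\begin{proof}[Proof of Lemma~\ref{lem:first}]
Set \(\Psi(v) \coloneqq e^{\mu v^2}\int_v^\infty e^{-\mu y^2}\,dy,\) so
\(\Psi(0) = \frac12\sqrt{\pi/\mu},\) and \(\Psi' = 2\mu v\Psi - 1.\) For \(v >
0,\) substituting \(y^2 = v^2 + s,\) and rotating the contour,
\[\Psi(v) = \frac1{2\mu}\int_0^\infty \frac{e^{-s}\,ds}{\sqrt{v^2 + s/\mu}}.\]
Since \(\Re \mu > 0,\) we have \(\abs{\Psi(v)} \le 1/(2\abs{\mu}v).\)
Integrating \((G\Psi)',\) and using \(G(\pi/2) = 0,\)
\[\int_0^{\pi/2} G(v)\,dv = G(0)\Psi(0) + \int_0^{\pi/2} (G'(v) + 2\mu v
G(v))\Psi(v)\,dv.\]
By Lemma~\ref{lem:product}, for \(0 \le v < \pi/2,\)
\[\abs{G'(v) + 2\mu v G(v)} = 2v^3\abs*{G(v) \sum_\omega
\frac1{\omega^2(\omega^2-v^2)}} \le 0.42\,N^2\abs{G(0)}v^3\cos^{N-1}v.\]
The last integral thus has modulus at most
\[\frac{0.21\,N^2\abs{G(0)}}{\abs{\mu}}\int_0^\infty v^2e^{-(N-1)v^2/2}\,dv =
0.42\,\abs{G(0)\Psi(0)} \left(\frac N{N-1}\right)^{3/2}\sqrt{\frac
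N{2\abs{\mu}}},\]
and \(0.42\,(21/20)^{3/2} \le 0.452.\)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:tail}--\ref{lem:first} give the smoothness of \(\varphi,\) the
bound on the \(r_l,\) and
\[\abs{A_\varphi} \ge \frac{0.499 \cdot 0.548}{\sqrt{1.03\,\pi N \log N}} \ge
\frac{0.15}{\sqrt{N \log N}}, \qquad \abs{A_\varphi} \le \frac1\pi
\int_0^{\pi/2}\cos^N v\,dv \le \frac1{\sqrt{2\pi N}}.\]
The remaining inequality is \(40\,\theta^N\sqrt{\log N} < 1.\) Its left side
is at most \(0.76\) when \(N = 21,\) and decreases thereafter.

In the variable \(y \coloneqq 2\pi t + \arg A_\varphi,\) we may write
\(\frac12(\sigma_\varphi^2 - 1) = \abs{A_\varphi}\cos y + r(y),\) where by the
triangle inequality in \(\R^2,\)
\[\sqrt{r'(y)^2 + r''(y)^2} \le \sum_l l^2\abs{r_l} < \abs{A_\varphi}.\]
At a critical point, \(r'(y) = \abs{A_\varphi}\sin y,\) so \(\abs{r''(y)} <
\abs{A_\varphi\cos y}.\) Hence \(\cos y \ne 0,\) and the second derivative is
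non-zero, with the sign of \(-\cos y.\) On the arc where \(\cos y > 0,\) every
critical point is a strict local maximum, so there is at most one. The same
holds for minima on the other arc. As both extrema are attained, there are
exactly two critical points.

For the asymptotics, let \(K(s,t) \coloneqq \sum_k \varphi(s-k)\varphi(t-k).\)
By the Poisson and Parseval formulae,
\[K(s,t) = \frac1{2\pi}\int_{-\pi}^\pi P_s(\xi)\overline{P_t(\xi)}\,d\xi,
\qquad P_t(\xi) \coloneqq \sum_k \ph(\xi+2\pi k)e^{i(\xi+2\pi k)t}.\]
The right side of \eqref{eq:alias} tends to zero boundedly on \((-\pi,\pi),\)
and \(\sum_k \abs{\ph(\xi+2\pi k)}^2 = 1.\) Thus, as \(N \to \infty,\)
\begin{equation}
\label{eq:sinc}
\partial_s^k\partial_t^l K(s,t) \to \partial_s^k\partial_t^l \frac{\sin
\pi(s-t)}{\pi(s-t)}, \qquad 0 \le k, l \le 3,
\end{equation}
uniformly in \(s, t \in \R,\) and \(\varphi \in \D_N.\) In particular,
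\(\sum_k \varphi'(t-k)^2 \to \pi^2/3.\) Since \(\sum_l l^2\abs{r_l} =
o(\abs{A_\varphi}),\) the maximum occurs at \(y = o(1),\) modulo \(2\pi.\)
Hence \(\sfb^2 - 1 \sim 2\abs{A_\varphi},\) and uniformly in \(s,\)
\begin{equation}
\label{eq:curvature}
(\sigma_\varphi^2)''(t_0+s) = -8\pi^2\abs{A_\varphi}(\cos 2\pi s + o(1)).
\end{equation}
As \(2\sfb\sigma_\varphi''(t_0) = (\sigma_\varphi^2)''(t_0),\) we obtain
\(\upsilon_\varphi \sim 1/(12\abs{A_\varphi}).\) In the extremal-phase case,
\(N/\abs{\mu} \to 0,\) so Lemma~\ref{lem:first} gives \(\abs{A_\varphi} \sim
(4\pi\abs{\mu})^{-1/2} \sim (2N\log N)^{-1/2}.\)
\end{proof}

To construct counterexamples, we will alter the phase of a Daubechies filter
so that \(A_\varphi\) winds around zero. General results on approximating
conjugate quadrature filters by polynomial ones are given by \citet{lawton}.
We need continuity in a parameter, and so use a direct construction.

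\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take \(\varphi \in \D_N,\) with filter \(m.\) On \([0,\pi/6],\) \(G\) has no
zeros, so we may write \(G = \abs{G}e^{i\chi}\) with \(\chi\) continuous. Set
\[W \coloneqq \frac2\pi\int_0^{\pi/6}\abs{G}, \qquad y(v) \coloneqq \frac4W
\int_0^v \abs{G} \in [0,2\pi].\]
By \eqref{eq:product}, \(\int_{\pi/6}^{\pi/2}\abs{G}\) is exponentially small
in \(N,\) so by Theorem~\ref{thm:main}, \(W \ge 1/N\) for large \(N.\) For
complex \(\abs{z} \le \frac12,\) let
\[\vartheta_z \coloneqq -\chi + y + 2\arg(1+ze^{-iy}).\]
By the mean value property,
\[\frac2\pi\int_0^{\pi/6}e^{i\vartheta_z}G = \frac W{2\pi}\int_0^{2\pi}
\frac{e^{iy}+z}{1+\overline z e^{iy}}\,dy = Wz.\]
Multiply \(\vartheta_z\) by a continuous cut-off, not depending on \(z,\)
which vanishes at \(0\) and \(\pi/6,\) and changes this integral by at most
\(W/N.\) Extend \(\vartheta_z\) by zero, and let \(\Theta_z\) be the odd,
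\(2\pi\)-periodic function equal to \(\vartheta_z(\xi-\pi/2)\) for \(\xi \in
[0,\pi].\)

We now approximate \(e^{i\Theta_z(2\xi)}m(\xi)\) by admissible filters. Let
\(s(\xi) \coloneqq \sin^{2N}(\xi/2),\) and \(\varepsilon > 0\) be small. As
\(\Theta_z\) vanishes on \([-\pi/2,\pi/2],\) the function
\((e^{i\Theta_z}-1)/s - \varepsilon e^{i\Theta_z}\) is jointly continuous in
\((z,\xi),\) and it has real Fourier coefficients. Let \(g_z\) be a Fej\'er
mean of it, of order not depending on \(z,\) with uniform error at most
\(\varepsilon/2.\) Then \(a_z \coloneqq 1 + sg_z\) satisfies
\[\abs{a_z - e^{i\Theta_z}(1-\varepsilon s)} \le \varepsilon s/2.\]
Hence \((1-\abs{a_z}^2)/s = -2\Re g_z - s\abs{g_z}^2\) is an even
trigonometric polynomial, with values in \([\varepsilon/2, 3\varepsilon].\) By
the Fej\'er-Riesz theorem, it equals \(\abs{h_z}^2,\) for a trigonometric
polynomial \(h_z\) with real coefficients. Taking the outer factor, with
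positive constant term, makes \(h_z\) continuous in \(z.\) Set
\[b_z(\xi) \coloneqq \left(\frac{1-e^{-i\xi}}2\right)^N h_z(\xi), \qquad
m_z(\xi) \coloneqq a_z(2\xi)m(\xi) +
b_z(2\xi)e^{-i\xi}\overline{m(\xi+\pi)}.\]
Since \(\abs{a_z}^2 + \abs{b_z}^2 = 1,\) we have \(\abs{m_z(\xi)}^2 +
\abs{m_z(\xi+\pi)}^2 = 1.\) Also \(m_z(0) = 1,\) and
\[\abs{m_z(\xi) - e^{i\Theta_z(2\xi)}m(\xi)} \le 4\sqrt\varepsilon\,\abs{\sin
\xi}^N.\]
By Lemma~\ref{lem:product}, \(m_z\) is thus \(N\)-admissible for small
\(\varepsilon.\) By \eqref{eq:refine}, its scaling function \(\varphi_z\)
satisfies
\[\abs[\Big]{\ph_z(\xi) - \ph(\xi)\exp\Big(i\sum_{j \ge 0}
\Theta_z(2^{-j}\xi)\Big)} \le 4\sqrt\varepsilon\,\abs{\xi}.\]
For \(v \in [0,\pi/6],\) the sum in the exponent equals \(\vartheta_z(v)\) at
\(\xi = \pi+2v,\) and vanishes at \(\xi = \pi-2v.\) Taking \(\varepsilon
\coloneqq N^{-4},\) we obtain \(A_{\varphi_z} = W(z + o(1))\) as \(N \to
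\infty.\) By Lemma~\ref{lem:tail}, uniformly in \(z\) and \(t,\)
\[\sigma_{\varphi_z}^2(t) = 1 + 2W\left(\Re(ze^{2\pi i t}) + o(1)\right).\]

Fix \(N\) large. Using \eqref{eq:alias}, the Fourier coefficients of
\(\sigma_{\varphi_z}^2\) are continuous in \(z.\) They are uniformly
\(O(l^{-2}),\) so \(\sigma_{\varphi_z}^2(t)\) is jointly continuous. Suppose
it has a unique maximiser \(t(z) \in \R/\Z\) for every \(z.\) Then \(z \mapsto
e^{-2\pi i t(z)}\) maps the disc \(\abs{z} \le \frac12\) continuously to the
unit circle. On the boundary we have \(\Re(ze^{2\pi i t(z)}) > 0,\) so the map
has winding number one there, which is impossible. Some \(\varphi_z\)
therefore has two maximisers, and its other properties follow from
Lemma~\ref{lem:tail}.
\end{proof}

We now turn to the variance term. For \(T \coloneqq 2^j,\) we have \(M_j =
\sup_{[0,T]}\abs{X},\) where
\[X(t) \coloneqq w(t)^{-1}\sum_k \varphi(t-k)Z_k,\]
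and the \(Z_k\) are independent standard normals. The law of \(X\) is
invariant under integer shifts. The variance of \(X(t)\) is \(\sigma^2(t),\)
with maximum \(\smax^2,\) and we may write
\[X'(t) = \frac{\sigma'(t)}{\sigma(t)}X(t) + \nu(t)U_t,\]
with \(U_t\) standard normal, and independent of \(X(t).\) Define the
regression functions
\[g_t(s) \coloneqq \E[X(s)X(t)]/\sigma^2(t), \qquad h_t(s) \coloneqq
\E[X(s)U_t].\]
As \(N\) grows, so does the range of dependence of \(X,\) and the limiting
covariance in \eqref{eq:sinc} is not absolutely integrable. Our argument will
use only the following properties.

\begin{lemma}
\label{lem:process}
Let \(\varphi \in C^2,\) and \(w \in \{1,\sigma_\varphi\}.\) There are \(C >
0,\) and \(\varepsilon, \delta \in (0,1),\) such that for all \(t\):
\begin{enumerate}
\item \(\sigma(t), \nu(t) \ge 1/C,\) and \(\E\norm{X}_{C^2[0,1]}^2 \le C;\)
\item \(\sum_k \sup_{[k,k+1]}(g_t^2 + h_t^2) \le C;\)
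\item if \(\sigma(t) \ge (1-\delta)\smax,\) then \(g_t(s) \ge 0\) and
\(g_t''(s) \le -\delta\) for \(\abs{s-t} \le \varepsilon,\) while
\(\abs{g_t(s)} \le 1-\delta\) for \(\abs{s-t} \ge \varepsilon;\) and
\item for any non-empty compact \(S,\) \(\sup_S\abs{X}\) has a density,
bounded at \(y > 0\) by \(C(1+y).\)
\end{enumerate}
The same constants may be used for all \(\varphi \in \D.\)
\end{lemma}

\begin{proof}
First fix \(\varphi.\) As in \citet{bull}, we obtain non-degeneracy from the
reproduction of linear functions. By \citet[Corollary 5.5.4]{daubechies}, the
filter has a multiple zero at \(\pi,\) so \(\sum_k \varphi(t-k) = 1,\) and
\(\sum_k k\varphi(t-k) - t\) is constant. The vector \((\varphi(t-k))_k\) is
therefore linearly independent of its derivative, and of
\((\varphi(s-k))_k\) for any \(s \ne t.\) With periodicity and compact
support, this gives (i) and (ii). If \(t\) maximises \(\sigma,\) it also gives
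\(\abs{g_t(s)} < \sigma(s)/\sigma(t) \le 1\) for \(s \ne t,\) and
\[g_t(t) = 1, \qquad \sigma^2(t)g_t''(t) = \tfrac12(\sigma^2)''(t) -
\E[X'(t)^2] < 0.\]
Moreover, \(g_t(s) = 0\) when \(\abs{s-t}\) is large. By continuity and
compactness, (iii) holds for every small \(\varepsilon,\) with \(\delta\)
depending on \(\varepsilon.\)

Each \(\D_N\) is finite, so for uniformity we need only consider large \(N.\)
By \eqref{eq:sinc}, \(\sigma_\varphi \to 1\) in \(C^3.\) For either weight,
\eqref{eq:sinc} thus holds with the covariance of \(X\) in place of \(K.\)
This gives (iii) for every small \(\varepsilon,\) and the lower bounds in (i).
The upper bound in (i) follows from Sobolev's inequality, as the first three
derivatives of \(X\) have bounded variance. For (ii), note that \(wg_t\) and
\(wh_t\) are of the form \(H = \sum_k \alpha_k\varphi(\cdot-k),\) with \(\sum_k
\alpha_k^2 \le C.\) By Plancherel's theorem and \eqref{eq:alias},
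\[\sum_k \sup_{[k,k+1]}H^2 \le 2\norm{H}_2^2 + 2\norm{H'}_2^2 \le C\sum_k
\alpha_k^2.\]

For (iv), we use an argument of \citet{nazarov}. If \(S\) is finite, the event
\(\max_S\abs{X} \le y\) is a polyhedron in finitely many \(Z_k.\) Each facet
lies at a distance \(d = y/\sigma(s)\) from the origin, for some \(s \in S,\)
and moves with speed \(1/\sigma(s)\) as \(y\) increases. The outward normal
half-cylinders on the facets have disjoint interiors. The Gaussian measure of
each is the Gaussian surface measure of its facet, multiplied by
\((1-\Phi(d))/\Phi'(d) \ge 1/(1+d).\) By (i), the total surface measure, and
hence the density, is at most \(C(1+y).\) The bound passes to compact \(S\) by
weak convergence.
\end{proof}

We will show that the first-passage time of \(\abs{X}\) has a hazard rate
close to the Rice intensity. We start from the first-passage formula of
\citet{durbin} and \citet{rychlik}, and couple the conditioned process to the
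original one, in the spirit of the Stein-Chen method.

\begin{proof}[Proof of Theorem~\ref{thm:rice}]
Constants will depend only on those of Lemma~\ref{lem:process}, except that in
the last paragraph \(C\) may depend on \(\gamma_0.\) By part (i) of that
lemma, \(\sigma,\) \(\sigma',\) \(\sigma''\) and \(\nu\) are bounded. Let \(u
\ge 1,\) and set
\[\tau \coloneqq \inf\{t \ge 0: \abs{X(t)} \ge u\}, \qquad F(t) \coloneqq
\P(\tau > t).\]
Let \(V\) be standard normal, and independent of \(X.\) The process
\[X^t \coloneqq X + (u - X(t))g_t + (V - U_t)h_t\]
has the law of \(X\) given \(X(t) = u.\) Its derivative at \(t\) is \(D_t
\coloneqq u\sigma'(t)/\sigma(t) + \nu(t)V,\) which is independent of \(X.\)
Let \(E_t\) be the event that \(\abs{X^t} < u\) on \([0,t),\) and set
\[p_t \coloneqq \frac2{\sigma(t)}\Phi'\left(\frac u{\sigma(t)}\right), \qquad
\lambda_t \coloneqq p_t\,\E[D_t^+].\]
Then \(F\) is absolutely continuous, and for almost all \(t,\)
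\begin{equation}
\label{eq:durbin}
-F'(t) = p_t\,\E[D_t^+1_{E_t}].
\end{equation}
Indeed, on \([0,T]\) the process depends on a finite vector \(z\) of the
\(Z_k.\) We obtain \eqref{eq:durbin} by applying the area formula to the
projection \((t,z) \mapsto z\) of the hypersurfaces \(X(t) = \pm u,\) counting
only those points for which \(t = \tau.\)

By independence, \(\lambda_tF(t) = p_t\,\E[D_t^+1_{\{\tau > t\}}].\) Let
\(\Delta_t\) be the event that \(D_t > 0,\) and exactly one of \(E_t,\)
\(\{\tau > t\}\) occurs. By Cauchy-Schwarz,
\begin{equation}
\label{eq:hazard}
\abs{F'(t) + \lambda_tF(t)} \le Cue^{-u^2/2\sigma^2(t)}\P(\Delta_t)^{1/2}.
\end{equation}

Suppose \(\sigma(t) \ge (1-\delta)\smax,\) and let \(\eta \in (0,1).\) Let
\(B\) be the union of those intervals \([k,k+1]\) which meet \([t-1,t],\) or
on which \(\abs{g_t} + \abs{h_t}\) somewhere exceeds \(\eta.\) By
Lemma~\ref{lem:process}(ii), there are at most \(C\eta^{-2}\) of them. The
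process \(R \coloneqq X^t - ug_t\) is centred Gaussian, with the law of \(X -
X(t)g_t.\) By Jensen's inequality, its \(C^2\) norm on each such interval has
second moment at most that of \(X.\) By Gaussian concentration, there is then
\(c_1 > 0\) such that, outside an event of probability at most
\(C\eta^{-2}e^{-c_1u^2},\)
\begin{equation}
\label{eq:good}
\abs{X}, \abs{R}, \abs{R''} < \delta u \text{ on } B, \qquad \abs{V - U_t}
\le u.
\end{equation}

Suppose \eqref{eq:good} holds, and \(D_t > 0.\) By
Lemma~\ref{lem:process}(iii), on \([t-\varepsilon,t]\) the function \(X^t =
ug_t + R\) is concave, and greater than \(-u.\) At \(t\) it has value \(u\)
and positive slope, so \(\abs{X^t} < u\) on \([t-\varepsilon,t).\) On the rest
of \(B \cap [0,t),\) we have \(\abs{X^t} < (1-\delta)u + \delta u = u.\) Also
\(\abs{X} < u\) on \(B,\) while outside \(B\) we have \(\abs{X^t - X} \le
3u\eta.\) Hence \(\Delta_t\) can occur only if the closure \(S\) of \([0,t]
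\setminus B\) is non-empty, and \(\sup_S\abs{X}\) is within \(3u\eta\) of
\(u.\) By Lemma~\ref{lem:process}(iv),
\[\P(\Delta_t) \le C\eta^{-2}e^{-c_1u^2} + Cu^2\eta \le Ce^{-cu^2},\]
on taking \(\eta \coloneqq e^{-c_1u^2/3}.\) If instead \(\sigma(t) <
(1-\delta)\smax,\) we use \(\P(\Delta_t) \le 1\) in \eqref{eq:hazard}. In both
cases,
\begin{equation}
\label{eq:ode}
\abs{F'(t) + \lambda_tF(t)} \le Ce^{-cu^2}e^{-u^2/2\smax^2}.
\end{equation}

Now \(D_t^+ = \frac12(\abs{D_t} + D_t),\) and \(p_t\,\E[D_t]\) is the
derivative of the periodic function \(-2\Phi(u/\sigma(t)).\) Thus \(\int_0^1
\lambda_t\,dt = \lambda(u) \eqqcolon \lambda.\) Within distance \(1/u\) of a
maximiser, \(\sigma \ge \smax - C/u^2,\) while the expectation in
\eqref{eq:lambda} is at least \(\nu(t)\sqrt{2/\pi}.\) Hence
\begin{equation}
\label{eq:lambda-bounds}
cu^{-1}e^{-u^2/2\smax^2} \le \lambda \le Cue^{-u^2/2\smax^2} \le C.
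\end{equation}
In particular, the right side of \eqref{eq:ode} is at most
\(Ce^{-cu^2}\lambda.\) Using the integrating factor \(\exp \int_0^t
\lambda_s\,ds,\) we obtain
\[\abs{F(T) - F(0)e^{-T\lambda}} \le Ce^{-cu^2}\lambda\sum_{k=0}^{T-1}
e^{-k\lambda} \le Ce^{-cu^2}(1-e^{-T\lambda}).\]
Also \(1 - F(0) \le 2(1-\Phi(u/\smax)) \le C\lambda,\) and \(T\lambda
e^{-T\lambda} \le 1 - e^{-T\lambda}.\) As \(M_j\) has no atoms, we conclude
that for all \(u \ge 1,\)
\begin{equation}
\label{eq:poisson}
\abs*{\frac{\P(M_j > u)}{1 - e^{-T\lambda(u)}} - 1} \le C(e^{-cu^2} + T^{-1}).
\end{equation}

Finally, suppose \eqref{eq:critical} holds, so the denominator is \(\gamma,\)
and \(\lambda(u) \le C/T.\) If \(u \ge 1,\) then by \eqref{eq:lambda-bounds},
the right side of \eqref{eq:poisson} is at most \(CT^{-c}.\) If \(u < 1,\)
then \(\lambda(u) \ge c,\) so \(T\) and \(\gamma^{-1}\) are bounded, and the
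claim holds on enlarging \(C.\) Solutions exist for large \(j,\) since
\(\lambda\) is continuous, \(\lambda(1) \ge c,\) and \(\lambda(u) \to 0\) as
\(u \to \infty.\)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
It suffices to prove convergence along sequences with \(j \to \infty,\) in
which either \(\varphi\) is fixed, or \(N \to \infty.\) The function \(Q\) is
positive and continuous on \([0,\infty),\) and \(Q(z) \sim (2\pi z)^{-1/2}\)
at infinity. Thus \(Q(z(1+o(1))) \sim Q(z),\) and \(Q(z/2) \le CQ(z),\)
uniformly in \(z \ge 0.\) We claim that in both cases, as \(u \to \infty,\)
\begin{equation}
\label{eq:bessel}
\lambda(\sfb u) \sim \sqrt{\frac{1+\upsilon_\varphi}{3\upsilon_\varphi}}\,
Q\left(\frac{u^2}{12\upsilon_\varphi}\right)e^{-u^2/2}.
\end{equation}

Let \(\varphi\) be fixed, and \(k \coloneqq -\sigma_\varphi''(t_0)/\sfb,\) so
\(\nu(t_0)^2 = \sfb^2k\upsilon_\varphi.\) For \(\abs{s} \le \frac12,\)
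Assumption~\ref{ass:max} gives \(\sfb^2/\sigma_\varphi^2(t_0+s) \ge 1 +
cs^2,\) and \(\abs{\sigma_\varphi'(t_0+s)} \le C\abs{s}.\) Substituting \(t =
t_0 + y/(u\sqrt k)\) in \eqref{eq:lambda}, by dominated convergence,
\begin{equation}
\label{eq:laplace}
ue^{u^2/2}\lambda(\sfb u) \to \int_\R \Phi'(y)\,\E\abs{\sqrt{\upsilon_\varphi}
Z - y}\,dy = \sqrt{2(1+\upsilon_\varphi)/\pi}.
\end{equation}
This is equivalent to \eqref{eq:bessel}.

Now let \(N \to \infty,\) so by \eqref{eq:sinc}, \(\sigma_\varphi \to 1\) and
\(\nu \to \pi/\sqrt3\) uniformly. Integrating \eqref{eq:curvature}, uniformly
in \(\abs{s} \le \frac12,\)
\[\sfb^2 - \sigma_\varphi^2(t_0+s) = (2+o(1))\abs{A_\varphi}(1-\cos 2\pi s),
\qquad \abs{\sigma_\varphi'(t_0+s)} \le C\abs{A_\varphi s}.\]
With \(z \coloneqq \abs{A_\varphi}u^2,\) we thus have
\[e^{u^2/2}\lambda(\sfb u) = \int_{-1/2}^{1/2} e^{-z(1+o(1))(1-\cos 2\pi s)}
\left(\frac{1+o(1)}{\sqrt3} + O\left(\sqrt{\abs{A_\varphi}zs^2}\right)
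\right)ds.\]
Since \(\sqrt{zs^2} \le Ce^{z(1-\cos 2\pi s)/4},\) the last term contributes
\(O(\abs{A_\varphi}^{1/2}Q(z/2)) = o(Q(z)).\) The integral is therefore
asymptotic to \(Q(z)/\sqrt3.\) As \(\upsilon_\varphi \sim
1/(12\abs{A_\varphi}) \to \infty,\) this again gives \eqref{eq:bessel}.

In both cases \(\upsilon_\varphi\) is bounded below, so the logarithm in
\(b_\varphi(j)\) is \(O(\log j).\) For \(u \coloneqq b_\varphi(j) + x/a(j),\)
we then have \(u \sim a(j),\) and
\[u^2/2 = j \log 2 + a(j)(b_\varphi(j) - a(j)) + x + o(1).\]
Thus \(2^j\lambda(\sfb u) \to e^{-x},\) and the result follows from
\eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
By \eqref{eq:lambda-bounds}, \(u^2\) is of exact order \(j.\) In case (i), the
rescaled variance term can be coupled to equal \(X\) outside two boundary
intervals of fixed length. On those intervals, each process is a Gaussian
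combination of finitely many fixed, bounded functions. It exceeds \(u\) in
modulus there with probability at most \(Ce^{-cu^2},\) so the claim follows
from Theorem~\ref{thm:rice}.

In case (ii), we use the Gaussian reduction of \citet{bickel} and
\citet{ginenickl}. Let \(F\) now be the distribution function of \(f,\) and
\(F_n\) its empirical version. By \citet{kmt}, on a suitable probability
space there is a two-sided Brownian motion \(B\) such that, with probability
\(1 - O(1/n),\) uniformly in \(x,\)
\[\sqrt n(F_n(x) - F(x)) = \int_{-\infty}^x \sqrt f\,dB - F(x)\int_\R \sqrt
f\,dB + O(n^{-1/2}\log n).\]
Consider the \(O(2^j)\) functions \(\varphi_{j,k}\) whose supports meet
\([0,1].\) Each has total variation \(O(2^{j/2}),\) and \(\E\hat\alpha_k =
O(2^{-j/2}).\) On its support, \(\sqrt f\) varies by \(O(2^{-cj}).\) Set \(Z_k
\coloneqq \int \varphi_{j,k}\,dB.\) Integrating by parts, and taking a union
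bound over the Gaussian terms, with probability \(1 - O(1/n)\) we have
\[\sqrt n(\hat\alpha_k - \E\hat\alpha_k) = \sqrt{f(2^{-j}k)}\,Z_k + O(n^{-c}),
\qquad Z_k = O(\sqrt{\log n}),\]
uniformly in these \(k.\) On this event, \(M_j = \sup_{[0,2^j]}\abs{X} +
O(n^{-c}).\) The claim follows from Lemma~\ref{lem:process}(iv), and
Theorem~\ref{thm:rice}.
\end{proof}

{\footnotesize
\begin{thebibliography}{21}

\bibitem[Bickel and Rosenblatt(1973)]{bickel}
Bickel P J and Rosenblatt M.
\newblock On some global measures of the deviations of density function
estimates.
\newblock \emph{The Annals of Statistics}, 1:1071--1095, 1973.

\bibitem[Bull(2013)]{bull}
Bull A D.
\newblock A Smirnov-Bickel-Rosenblatt theorem for compactly-supported
wavelets.
\newblock \emph{Constructive Approximation}, 37:295--309, 2013.
\newblock Preprint arXiv:1110.4961, 2011.

\bibitem[Chernozhukov et~al.(2014)]{cck}
Chernozhukov V, Chetverikov D, and Kato K.
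\newblock Anti-concentration and honest, adaptive confidence bands.
\newblock \emph{The Annals of Statistics}, 42:1787--1818, 2014.

\bibitem[Cohen and Daubechies(1996)]{cohen}
Cohen A and Daubechies I.
\newblock A new technique to estimate the regularity of refinable functions.
\newblock \emph{Revista Matem\'atica Iberoamericana}, 12:527--591, 1996.

\bibitem[Cohen et~al.(1993)]{cdv}
Cohen A, Daubechies I, and Vial P.
\newblock Wavelets on the interval and fast wavelet transforms.
\newblock \emph{Applied and Computational Harmonic Analysis}, 1:54--81, 1993.

\bibitem[Daubechies(1992)]{daubechies}
Daubechies I.
\newblock \emph{Ten Lectures on Wavelets}.
\newblock SIAM, Philadelphia, 1992.

\bibitem[Durbin(1985)]{durbin}
Durbin J.
\newblock The first-passage density of a continuous Gaussian process to a
general boundary.
\newblock \emph{Journal of Applied Probability}, 22:99--122, 1985.

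\bibitem[Gin\'e et~al.(2011)]{ggm}
Gin\'e E, G\"unt\"urk C S, and Madych W R.
\newblock On the periodized square of \(L^2\) cardinal splines.
\newblock \emph{Experimental Mathematics}, 20:177--188, 2011.

\bibitem[Gin\'e and Nickl(2010)]{ginenickl}
Gin\'e E and Nickl R.
\newblock Confidence bands in density estimation.
\newblock \emph{The Annals of Statistics}, 38:1122--1170, 2010.

\bibitem[Hall(1991)]{hall}
Hall P.
\newblock On convergence rates of suprema.
\newblock \emph{Probability Theory and Related Fields}, 89:447--455, 1991.

\bibitem[Kateb and Lemari\'e-Rieusset(1997)]{kateb}
Kateb D and Lemari\'e-Rieusset P G.
\newblock The phase of the Daubechies filters.
\newblock \emph{Revista Matem\'atica Iberoamericana}, 13:245--305, 1997.

\bibitem[Koml\'os et~al.(1975)]{kmt}
Koml\'os J, Major P, and Tusn\'ady G.
\newblock An approximation of partial sums of independent RV's, and the sample
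DF. I.
\newblock \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte
Gebiete}, 32:111--131, 1975.

\bibitem[Konakov et~al.(2020)]{kpp}
Konakov V, Panov V, and Piterbarg V.
\newblock Extremes of Gaussian non-stationary processes and maximal deviation
of projection density estimates.
\newblock arXiv:2005.11249, 2020.

\bibitem[Kratz and Rootz\'en(1997)]{kratz}
Kratz M F and Rootz\'en H.
\newblock On the rate of convergence for extremes of mean square
differentiable stationary normal processes.
\newblock \emph{Journal of Applied Probability}, 34:908--923, 1997.

\bibitem[Lawton(2004)]{lawton}
Lawton W.
\newblock Hermite interpolation in loop groups and conjugate quadrature filter
approximation.
\newblock \emph{Acta Applicandae Mathematicae}, 84:315--349, 2004.

\bibitem[Nazarov(2003)]{nazarov}
Nazarov F.
\newblock On the maximal perimeter of a convex set in \(\R^n\) with respect to
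a Gaussian measure.
\newblock In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in
Mathematics 1807, pages 169--187. Springer, Berlin, 2003.

\bibitem[Piterbarg(1996)]{piterbarg}
Piterbarg V I.
\newblock \emph{Asymptotic Methods in the Theory of Gaussian Processes and
Fields}.
\newblock American Mathematical Society, Providence, 1996.

\bibitem[Rychlik(1987)]{rychlik}
Rychlik I.
\newblock A note on Durbin's formula for the first-passage density.
\newblock \emph{Statistics \& Probability Letters}, 5:425--428, 1987.

\bibitem[Shen and Strang(1996)]{shen}
Shen J and Strang G.
\newblock Asymptotic analysis of Daubechies polynomials.
\newblock \emph{Proceedings of the American Mathematical Society},
124:3819--3833, 1996.

\bibitem[Smirnov(1950)]{smirnov}
Smirnov N V.
\newblock On the construction of confidence regions for the density of
distribution of random variables.
\newblock \emph{Doklady Akad. Nauk SSSR}, 74:189--191, 1950.

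\bibitem[Temme(1997)]{temme}
Temme N M.
\newblock Asymptotics and numerics of zeros of polynomials that are related to
Daubechies wavelets.
\newblock \emph{Applied and Computational Harmonic Analysis}, 4:414--428,
1997.

\end{thebibliography}}

\end{document}
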